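\documentclass[11pt]{amsart}
\usepackage{amssymb, enumitem}

\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}

\title[Tightness with fixed times of discontinuity: a direct proof]{Tightness for processes with fixed times of discontinuity: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the tightness criterion of Bansaye, Kurtz and Simatos, which allows fixed times of discontinuity to accumulate. We apply one maximal inequality twice, and then obtain a subdivision for the c\`adl\`ag modulus by choosing one point in each cell of a regular grid. The proof uses no time change, and no tightness criterion other than the Arzel\`a--Ascoli characterization. It also gives an explicit bound on the modulus.
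\end{abstract}

\maketitle

\section{Main result: statement and discussion}

\subsection*{Statement}
Let $(\X,d)$ be a complete separable metric space. We denote by $D_\X$ the set of c\`adl\`ag paths from $[0,\infty)$ to $\X$, with the Skorohod $J_1$ topology, and by $\Vcal$ the set of non-decreasing paths in $D_\R$. The arrow $\Rightarrow$ stands for weak convergence. For $n\geq 1$, let $X_n$ be a process with paths in $D_\X$, adapted to a filtration $\{\Fcal^n_t\}$. Our purpose is to give a simpler proof of the following result, which is Theorem~1 in Bansaye, Kurtz and Simatos~\cite{BKS}.

\begin{Thm}\label{thm}
The sequence $(X_n)$ is tight in $D_\X$ under the following two conditions.
\begin{enumerate}[label=\textnormal{A\arabic*)}, ref=\textnormal{A\arabic*}]
\item\label{A1} Given $T,\eps>0$, some compact set $K\subset\X$ satisfies
\[ \liminf_{n\to\infty}\ \P\big(X_n(t)\in K \text{ for all } t\leq T\big)\geq 1-\eps. \]
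\item\label{A2} There are $\beta>0$ and processes $F_n,F$ with paths in $\Vcal$ such that $F_n$ is $\Fcal^n_0$-measurable, $F_n\Rightarrow F$ and, for all $n\geq1$ and $0\leq s\leq t$,
\begin{equation}\label{eq:hyp}
\E\left[1\wedge d\big(X_n(t),X_n(s)\big)^\beta \mid \Fcal^n_s\right]\leq F_n(t)-F_n(s).
\end{equation}
\end{enumerate}
\end{Thm}

For a path $f$ and an interval $I$, let $w(f,I)=\sup_{s,t\in I}d(f(s),f(t))$, with $w(f,\emptyset)=0$. The c\`adl\`ag modulus is the Borel function of $f$ defined by
\[ w'(f,\delta,T)=\inf\ \max_{1\leq i\leq m} w\big(f,[t_{i-1},t_i)\big), \]
where the infimum runs over the subdivisions $0=t_0<\dots<t_{m-1}<T\leq t_m$ whose steps all exceed $\delta$. We use the Arzel\`a--Ascoli characterization of tightness (Theorem~3.7.2, Remark~3.7.3 and Corollary~3.7.4 in Ethier and Kurtz~\cite{EK}): a sequence $(Y_n)$ is tight in $D_\X$ if and only if it satisfies the compact containment condition~\ref{A1} and
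\begin{equation}\label{eq:AA}
\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \P\big(w'(Y_n,\delta,T)>\eps\big)=0 \quad\text{for all } T,\eps>0.
\end{equation}
The task is thus to transfer~\eqref{eq:AA} from $(F_n)$ to $(X_n)$. We do so through an inequality about a single process.

\begin{Thm}\label{thm:bound}
Let $X$ be a process with paths in $D_\X$, adapted to $\{\Fcal_t\}$, and let $F$ be an $\Fcal_0$-measurable process with paths in $\Vcal$. Suppose that they satisfy~\eqref{eq:hyp} with the index $n$ removed. Let $T>0$, $0<\eps\leq1$, $0<\delta\leq 1/3$ and $C=2(4/\eps)^\beta$. Then
\begin{equation}\label{eq:bound}
\P\big(w'(X,\delta/3,T)>2\eps\mid\Fcal_0\big)\leq\Big(C+4C^2\big(F(T+1)-F(0)\big)\Big)\,w'(F,2\delta,T+1).
\end{equation}
\end{Thm}

\subsection*{Discussion}
The only earlier proof of Theorem~\ref{thm} that we know of is the one in~\cite{BKS}. It changes time by the inverse of $F_n$, and regularizes the resulting process and filtration through left and right limits. The new processes are shown to be tight by Lemma~2.5 in Kurtz~\cite{K91} and Theorem~3.8.6 in~\cite{EK}, a theorem which already contains the case of a continuous $F$. The time change is then undone with the Skorohod representation theorem and Lemma~2.3(b) in~\cite{K91}.

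None of these constructions and results is needed below, and the jumps of $F$ are never located. The idea is that a short time window splits into a left part, where $X$ is unlikely to make a first move of size $\eps$, and a right part, where it is unlikely to make a second one. An atom of $\mathrm{d}F$ at the splitting point belongs to neither part, so it may be large. It follows that $X$ is likely to move at most once in every window, and this bounds $w'$.

The tools are classical. Our first step is an Ottaviani--Skorohod type inequality. Iterating such an inequality to control successive oscillations on short windows goes back to Kinney~\cite{Kinney} and to Gikhman and Skorokhod~\cite{GS}. Related conditioning arguments underlie the criteria of Billingsley~\cite{B74}, Kurtz~\cite{K75} and Aldous~\cite{Aldous}. Inequality~\eqref{eq:min} and our third step are variants of the two comparisons between $w'$ and the three-point modulus $w''$ in Section~12 of Billingsley~\cite{B99}. For other extensions of the classical criteria, see Jacod, M\'emin and M\'etivier~\cite{JMM}, who allow limits that are not quasi-left-continuous, and Genest, Ghoudi and R\'emillard~\cite{GGR}. What we add is the window estimate~\eqref{eq:window} and the resulting bound~\eqref{eq:bound}, which show that these tools suffice for Theorem~\ref{thm}.

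\section{Proof of Theorems~\ref{thm} and~\ref{thm:bound}}

We work in the setting of Theorem~\ref{thm:bound}. Let $\mu$ be the Stieltjes measure of $F$, so that $\mu(s,t]=F(t)-F(s)$. We write $w[s,t]$ for $w(X,[s,t])$, and similarly $w[s,t)$. Stopping times refer to the filtration $\{\Fcal_{t+}\}$.

\subsection*{First step}
Let $b$ be a finite $\Fcal_0$-measurable time and $\sigma\leq b$ a stopping time. We prove the maximal inequality
\begin{equation}\label{eq:max}
\P\big(w[\sigma,b]>\eps\mid\Fcal_{\sigma+}\big)\leq C\mu(\sigma,b].
\end{equation}

Put $\sigma_k=(\lfloor k\sigma\rfloor+1)/k$ and $b_k=(\lfloor kb\rfloor+1)/k$. If $A\in\Fcal_{\sigma+}$, then $A\cap\{\sigma_k=s,\,b_k=t\}\in\Fcal_s$. Summing~\eqref{eq:hyp} over these events gives
\[ \E\left[1\wedge d\big(X(b_k),X(\sigma_k)\big)^\beta;A\right]\leq\E\big[1\wedge\mu(\sigma_k,b_k];A\big]. \]
Letting $k\to\infty$, we get by right-continuity and bounded convergence
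\begin{equation}\label{eq:stop}
\E\left[1\wedge d\big(X(b),X(\sigma)\big)^\beta\mid\Fcal_{\sigma+}\right]\leq\mu(\sigma,b].
\end{equation}
Now let $\tau=b\wedge\inf\{t\geq\sigma: d(X(t),X(\sigma))>\eps/2\}$. If $w[\sigma,b]>\eps$, then $d(X(\tau),X(\sigma))\geq\eps/2$, so $X(b)$ is at distance at least $\eps/4$ from $X(\sigma)$ or from $X(\tau)$. By Markov's inequality and~\eqref{eq:stop}, applied to $\sigma$ and to $\tau\geq\sigma$, each of these two events has probability at most $(4/\eps)^\beta\mu(\sigma,b]$ given $\Fcal_{\sigma+}$. This proves~\eqref{eq:max}.

\subsection*{Second step}
Put $\eta=w'(F,2\delta,T+1)$. Fix a window $[a,b]\subset[0,T+1)$ of length $2\delta$, and consider the stopping time $\sigma=b\wedge\inf\{t\geq a: w[a,t]>\eps\}$. We show that
\begin{equation}\label{eq:window}
\P\big(w[\sigma,b]>\eps\mid\Fcal_0\big)\leq 2C^2\eta\,\mu(a,b].
\end{equation}

A subdivision whose steps exceed $2\delta$ cannot meet both $(a,t]$ and $(t,b]$, and so
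\begin{equation}\label{eq:min}
\mu(a,t]\wedge\mu(t,b]\leq\eta,\qquad a\leq t\leq b.
\end{equation}
Let $c$ be the first $t\in[a,b]$ with $\mu(t,b]\leq\eta$. This time is $\Fcal_0$-measurable, and letting $t\uparrow c$ in~\eqref{eq:min} shows that the open interval $(a,c)$ has mass $\mu(a,c)\leq\eta$. By the definition of $c$,
\[ \mu(\sigma,b]\leq\mu(a,b]\,\ind{\sigma<c}+\eta\,\ind{\sigma<b}. \]
For $u=c$ or $u=b$, the event $\{\sigma<u\}$ is the increasing union over $k$ of the events $\{w[a,a\vee(u-1/k)]>\eps\}$. Hence $\P(\sigma<u\mid\Fcal_0)\leq C\mu(a,u)$ by~\eqref{eq:max}, and therefore
\[ \E\big[\mu(\sigma,b]\mid\Fcal_0\big]\leq 2C\eta\,\mu(a,b]. \]
A second application of~\eqref{eq:max}, now at time $\sigma$, gives~\eqref{eq:window}.

\subsection*{Third step}
It remains to build a subdivision. For $0\leq j\leq N=\lceil T/\delta\rceil$, let $\sigma_j$ be the above stopping time for the window $[j\delta,(j+2)\delta]\subset[0,T+1)$. Let $G$ be the event that
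\[ w[0,\delta]\leq\eps\quad\text{and}\quad w[\sigma_j,(j+2)\delta]\leq\eps\ \text{ for all } 0\leq j\leq N. \]
We have $\mu(0,\delta]\leq\eta$ by the definition of $w'$, and no point lies in more than two of the intervals $(j\delta,(j+2)\delta]$. Thus~\eqref{eq:max} and~\eqref{eq:window} give
\[ \P(G^c\mid\Fcal_0)\leq C\eta+4C^2\eta\,\mu(0,T+1], \]
which is the right-hand side of~\eqref{eq:bound}.

Suppose that $G$ occurs. Call the cell $I_j=[j\delta,(j+1)\delta]$ \emph{calm} if $w(X,I_j)\leq\eps$. Let $s_j$ be the midpoint of $I_j$ if this cell is calm, and let $s_j=\sigma_j$ otherwise. In both cases
\[ s_j\in I_j,\qquad w[j\delta,s_j)\leq\eps\qquad\text{and}\qquad w[s_j,(j+1)\delta]\leq\eps, \]
so that $w[0,s_0)\leq\eps$ and $w[s_j,s_{j+1})\leq2\eps$. If $I_j$ is not calm, then $I_{j+1}$ is, because it lies in $[\sigma_j,(j+2)\delta]$. Hence at least one of $s_j$ and $s_{j+1}$ is a midpoint, and $s_{j+1}-s_j\geq\delta/2$. Moreover $s_0=\delta/2$ and $s_N\geq T$. The subdivision $0<s_0<s_1<\cdots$, stopped at its first point in $[T,\infty)$, therefore shows that $w'(X,\delta/3,T)\leq2\eps$. This proves Theorem~\ref{thm:bound}.

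Finally, assume~\ref{A1} and~\ref{A2}. For any $M,r>0$, inequality~\eqref{eq:bound} gives
\begin{multline*}
\P\big(w'(X_n,\delta/3,T)>2\eps\big)\leq(C+4C^2M)\,r\\
+\P\big(F_n(T+1)-F_n(0)>M\big)+\P\big(w'(F_n,2\delta,T+1)>r\big).
\end{multline*}
The sequence $(F_n)$ converges weakly in the Polish space $D_\R$. It is thus tight, and satisfies the compact containment condition and~\eqref{eq:AA}. Letting $n\to\infty$, $\delta\to0$, $r\to0$ and $M\to\infty$, in this order, we obtain~\eqref{eq:AA} for $(X_n)$. Together with~\ref{A1}, this proves Theorem~\ref{thm}. \qed

\section{An example with two nearby catastrophes}

The linear dependence of~\eqref{eq:bound} on the modulus of $F$ cannot be improved. Consider two individuals, one of which dies at time $1$, while the other dies at time $1+h$ with probability $p$ and otherwise survives. With $\xi$ a Bernoulli variable of parameter $p$, put
\[ X(t)=2-\ind{t\geq1}-\xi\,\ind{t\geq1+h}\quad\text{and}\quad F(t)=\ind{t\geq1}+p\,\ind{t\geq1+h}. \]
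Then~\eqref{eq:hyp} holds in the natural filtration of $X$. Take $T=2$, $\eps<1/2$ and $0<h\leq\delta/3$. The subdivision $0<1<3$ gives $w'(F,2\delta,3)\leq p$. On the other hand, no subdivision whose steps exceed $\delta/3$ contains both $1$ and $1+h$, so $w'(X,\delta/3,2)\geq1$ when $\xi=1$. Both sides of~\eqref{eq:bound} thus lie between $p$ and $(C+8C^2)p$.

\end{document}
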